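\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Geometric Symmetric Chains from Conserved Quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, Spink and Tiba proved that the simplex $L(m)$ has a geometric symmetric chain decomposition for $m\le 5$. Their chains decompose the Young posets $L(m,n)$ for $m\le 4$, and give disjoint symmetric chains of $L(5,27n)$ covering $L(5,n)$. We give a short proof of this theorem which treats $m=3,4,5$ together, by recognizing the chains as level sets of explicit functions. The arithmetic assertions follow from the formulas for these functions, and $27$ improves to $3$. A second short argument gives a geometric symmetric chain decomposition of $L(m)$ for every $m$, which answers a question of the same authors.
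\end{abstract}

\maketitle

\section{Introduction}

In 1980, Stanley \cite{Stanley} conjectured that the Young poset $L(m,n)$ of partitions in an $m\times n$ box can be partitioned into symmetric chains. The cases $m\le 4$ are due to Riess, Lindstr\"om and West \cite{Riess,Lindstrom,West}, and have been revisited many times (see e.g.\ \cite{Dhand,Gutierrez,OSSZ,Wen34}). More recently, Wen \cite{Wen5,Wen6} gave computer-verified decompositions for $m=5,6$.

David, Spink and Tiba \cite{DST} proposed to handle all $n$ at once. After scaling, $L(m,n)$ is the set of points of $\frac1n\mathbb Z^m$ in the simplex
$$L(m)=\{x\in\mathbb R^m : 0\le x_1\le\dots\le x_m\le 1\},$$
and one may try to partition the simplex itself into symmetric staircase paths, arranged in finitely many linear families. Their main theorem \cite[Theorem 3.1]{DST} does this for $m\le 5$ and says what the paths give for the finite posets.

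Their proof takes $m=3,4,5$ one at a time. In each case a decomposition of a surface is drawn and coned off, and the hyperplanes on which the chains turn are computed and tabulated. Two general discretization theorems then transfer the result to the posets, and the constant $27$ is extracted from the proof of one of them.

We replace this by one lemma about level sets. From a point of $L(m)$, written in barycentric coordinates, subtract as much as possible of $m-2$ fixed vectors, and then record the largest sum of two adjacent coordinates of what is left. The points which give the same $m-1$ numbers form a symmetric chain, or a loop made of two symmetric chains. Level sets partition the simplex automatically, boundary included. The corners of the chains are integer combinations of the recorded numbers, so their denominators can be read off with no table of hyperplanes and no tracking from turn to turn. The only division that occurs is by $3$, when $m=5$.

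The chains obtained in this way are those of \cite{DST}, where the ones for $m=3,4$ are traced to Wen \cite{Wen34}, and the subtracted vectors are the projection points of \cite{DST}. The largest adjacent sum is O'Hara's \emph{spread} \cite{OHara}, and Dhand \cite{Dhand} has used level sets of such tropical polynomials to cut $L(m,n)$ into subposets. Our contribution for $m\le5$ is the proof and the constant $3$. For the covering statement alone, the computer proof in \cite{Wen5} gives the constant $1$. None of these results is used below.

A weighted version of the spread also gives a new decomposition, with closed chains only, which works for every $m$. Whether any decomposition of the polytope exists for $m\ge 6$ was left open in \cite[Section 7]{DST}. Our rule, to move at the last place where a minimum is attained, is modelled on the bracketing of Greene and Kleitman \cite{GK} and on Dhand's raising and lowering algorithm \cite{Dhand}. The chains of that algorithm need not be symmetric, and the new weights are what makes ours so.

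The rest of the paper is divided as follows.
\begin{itemize}
\item Section 2 fixes coordinates and recalls the definitions.
\item Section 3 states the results.
\item Section 4 constructs the decompositions, proving Theorems 3.1 and 3.3.
\item Section 5 checks that linear families of chains are snakes in the sense of \cite{DST}.
\item Section 6 contains remarks on products and on the limits of the method.
\end{itemize}

\section{Definitions}

Put $x_0=0$ and $x_{m+1}=1$, and use the coordinates $a_i=x_{m+1-i}-x_{m-i}$ for $0\le i\le m$. Let $v_0,\dots,v_m$ be the standard basis of $\mathbb R^{m+1}$. The \emph{mass} and \emph{rank} of a vector are $|a|=\sum a_i$ and $\rk(a)=\sum i\,a_i$. Then $L(m)$ is the set of non-negative vectors of mass $1$, the rank is $\sum_{j=1}^m x_j$, and $L(m,n)$ consists of the points with all $a_i\in\frac1n\mathbb Z$. The coordinate direction $e_{m+1-k}$ becomes
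$$u_k=v_k-v_{k-1}\qquad(1\le k\le m).$$

The following notions are from \cite{DST}.

\begin{defn}
A \emph{closed chain} is a polygonal path with \emph{corners} $p_0,\dots,p_N$, where each $p_i-p_{i-1}$ is a non-negative multiple of some $u_k$. Deleting $p_0$ and $p_N$ gives an \emph{open chain}. Either is \emph{symmetric} if $\rk(p_0)+\rk(p_N)=m|p_0|$.
\end{defn}

\begin{obs}\label{obs:restrict}
If all corners of a symmetric chain lie in $L(m,n)$, then its points in $L(m,n)$, if any, form a symmetric chain of that poset. Indeed, consecutive points differ by some $\frac1nu_k$, and the first and last ranks add up to $m$.
\end{obs}

\begin{defn}
A \emph{partial simplex} is a simplex with the relative interiors of some proper faces deleted. Let $T_0,\dots,T_N$ be partial simplices, called \emph{turning sets}. Suppose $T_{i-1}$ is carried bijectively to $T_i$ by moving each point a non-negative distance in one coordinate direction, sweeping out a convex set $S_i$, called a \emph{swipe}. The union of the swipes is a \emph{real snake} if
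\begin{equation}\label{eq:snake}
S_i\cap S_j\subseteq T_i\cap\dots\cap T_{j-1}\qquad\text{for } i<j.
\end{equation}
For a \emph{fake snake} one first deletes $T_0\cap\dots\cap T_{i-1}$ and $T_i\cap\dots\cap T_N$ from each $S_i$. A point which survives in $S_i$ and $S_j$ must then satisfy \eqref{eq:snake} and survive in the swipes between them. A snake is \emph{symmetric} if corresponding vertices of $\overline{T_0}$ and $\overline{T_N}$ have ranks adding up to $m$. A \emph{geometric symmetric chain decomposition} of $L(m)$ is a partition into finitely many symmetric snakes.
\end{defn}

\begin{defn}
The \emph{strong hyperplane condition} asks that each turning set of a swipe of direction $e_i$ lie in a hyperplane $\sum c_jx_j=b$ with $c_j\in\mathbb Z$, $b\in\mathbb Q$ and $c_i=\pm1$. For this it suffices to find an integer linear form in $a$ which vanishes on the turning set and takes the value $\pm1$ on the direction of the swipe.
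\end{defn}

\begin{exmp}\label{ex:hook}
For $\alpha\ge\beta\ge0$, the non-negative vectors $(a_0,a_1,a_2)$ of mass $\alpha+\beta$ with $\min(a_0,a_2)=\beta$ form the chain
$$(\alpha,0,\beta)\to(\beta,\alpha-\beta,\beta)\to(\beta,0,\alpha),$$
which we call a \emph{hook}. The hooks of mass $1$ are symmetric and partition $L(2)$. They form a real snake with turning sets in $a_1=0$, $a_0=a_2$ and $a_1=0$, so the strong hyperplane condition holds. A hook which meets $L(2,n)$ has its corners there, so the hooks also decompose $L(2,n)$.
\end{exmp}

\section{Main Results}

The first theorem is \cite[Theorem 3.1]{DST}, which has $M=27$ in its last assertion.

\begin{thm}\label{thm:main}
For $m\le5$ there is a geometric symmetric chain decomposition of $L(m)$. For $m\le 4$ it satisfies the strong hyperplane condition, and restricts to a symmetric chain decomposition of $L(m,n)$ for every $n$. For every $n$ and every positive multiple $M$ of $3$, the poset $L(5,n)$ is covered by disjoint symmetric chains of $L(5,Mn)$.
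\end{thm}

The next statement only translates from chains to snakes, and we postpone its proof to Section 5.

\begin{prop}\label{prop:snake}
Let $\Delta$ be a convex partial simplex, and let $p_0,\dots,p_N\colon\Delta\to L(m)$ be affine maps such that $p_i(s)-p_{i-1}(s)$ is a non-negative multiple of a direction $u_{k_i}$ independent of $s$. Suppose the closed chains with corners $p_0(s),\dots,p_N(s)$ are symmetric, and disjoint for distinct $s$. Then they form a symmetric real snake with turning sets $p_i(\Delta)$, and the corresponding open chains form a symmetric fake snake.
\end{prop}

The last result is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:all}
For every $m$, the polytope $L(m)$ has a geometric symmetric chain decomposition in which all snakes are real. For every $n$, the poset $L(m,n)$ is covered by disjoint symmetric chains of $L(m,m!\,n)$.
\end{thm}

\section{Geometric decompositions}

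\subsection{Decomposing the polytopes $L(m)$ for $m\le5$}

The segment $L(1)$ is a single chain and $L(2)$ is Example~\ref{ex:hook}, so let $m\in\{3,4,5\}$. The only data depending on $m$ are in the following table.

\begin{center}
\medskip
\begin{tabular}{|c|c|c|}
\hline
$m$ & Vectors $w_1,\dots,w_{m-2}$ & Route\\
\hline
$3$ & $v_0+v_1+v_2+v_3$ & $02,\ 03,\ 13$\\
$4$ & $v_1+v_3,\quad v_0+v_2+v_4$ & $02,\ 03,\ 04,\ 14,\ 24$\\
$5$ & $v_0+v_5,\quad v_1+3v_3,\quad 3v_2+v_4$ & $02,\ 03,\ 04,\ 14,\ 15,\ 25,\ 35$\\
\hline
\end{tabular}
\medskip
\end{center}

Each $w_h$ has rank $\frac m2|w_h|$, and their supports partition $\{0,\dots,m\}$. The route is a list of pairs of non-adjacent indices, and each step raises one index by $1$. Call a set of indices a \emph{triple} if it is obtained from $\{0,\dots,m\}$ by deleting one index from each support. For $m=3,4,5$ there are $4$, $6$ and $8$ triples respectively. They are exactly the two \emph{end triples} $\{0,1,2\}$ and $\{m-2,m-1,m\}$, together with the unions of two consecutive pairs of the route.

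Let $Q$ be the set of non-negative vectors supported within some triple, that is, with a zero in the support of each $w_h$. Every non-negative vector is uniquely of the form
\begin{equation}\label{eq:peel}
a=q+\sum_h t_hw_h\qquad(q\in Q,\ t_h\ge0),
\end{equation}
since $t_h$ must be the minimum of $a_i/(w_h)_i$ over the support of $w_h$. It therefore suffices to decompose $Q$. For $q\in Q$, put
$$\alpha(q)=\max_{1\le k\le m}\,(q_{k-1}+q_k),\qquad \beta(q)=|q|-\alpha(q).$$

Let $\Gamma(\lambda,\mu)$ be the chain with corners $\lambda v_i+\mu v_j$, where $ij$ runs along the route. For $\alpha\ge\beta\ge0$, let $H_-$ and $H_+$ be the hook of Example~\ref{ex:hook} placed on the lower and upper end triple. These chains fit into a square:
$$
\begin{CD}
\alpha v_0+\beta v_2 @>{\Gamma(\alpha,\beta)}>> \alpha v_{m-2}+\beta v_m\\
@V{H_-}VV @VV{H_+}V\\
\beta v_0+\alpha v_2 @>{\Gamma(\beta,\alpha)}>> \beta v_{m-2}+\alpha v_m.
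\end{CD}
$$
The two ways around it are chains $C=\Gamma(\alpha,\beta)\cup H_+$ and $C'=H_-\cup\Gamma(\beta,\alpha)$. Both run from rank $2\beta$ to rank $m(\alpha+\beta)-2\beta$, so both are symmetric.

\begin{lem}\label{lem:level}
On $Q$ we have $\alpha(q)\ge\beta(q)\ge0$, and the level set $\{q\in Q:\alpha(q)=\alpha,\ \beta(q)=\beta\}$ is $C\cup C'$. If $\alpha>\beta>0$, then $C$ and $C'$ meet only in their endpoints. Otherwise $C=C'$.
\end{lem}

\begin{proof}
On the lower end triple $\beta(q)=\min(q_0,q_2)\le\alpha(q)$, so the level set there is $H_-$. Likewise it is $H_+$ on the upper end triple. Any other triple comes from a step of the route, so it consists of two indices $k-1,k$ and an index $i$ adjacent to neither. There $\alpha(q)$ is the larger and $\beta(q)$ the smaller of $q_i$ and $q_{k-1}+q_k$. Hence the level set consists of the segments which $\Gamma(\alpha,\beta)$ and $\Gamma(\beta,\alpha)$ traverse in that step. This proves the first assertion.

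Suppose $\alpha>\beta>0$. The support of a point of $\Gamma(\alpha,\beta)$ has exactly one gap, with mass $\alpha$ below it. On $\Gamma(\beta,\alpha)$ this mass is $\beta$, so these two sides of the square are disjoint. The support of an inner point of a hook is its whole end triple, so such a point lies on no other side. Thus $C$ and $C'$ share only their endpoints.

If $\alpha=\beta$, then the hooks are points and $C=C'$. If $\beta=0$, then both chains are $\alpha v_0\to\alpha v_1\to\dots\to\alpha v_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $z=\sum t_hw_h$, and let $\Delta$ be the simplex of parameters $(t,\alpha,\beta)$ given by
$$t_h\ge0,\qquad \alpha\ge\beta\ge0,\qquad |z|+\alpha+\beta=1.$$
Take the closed chain $z+C$ for every point of $\Delta$, and the open chain obtained from $z+C'$ whenever $\alpha>\beta>0$. By \eqref{eq:peel} and Lemma~\ref{lem:level}, these chains partition $L(m)$, and even their closures are disjoint for distinct parameters. They are symmetric because $\rk(z)=\frac m2|z|$. Their corners are linear in the parameters, so by Proposition~\ref{prop:snake} they form one real and one fake snake.

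Now let $a\in L(m,n)$, and put $d=1$ if $m\le4$ and $d=3$ if $m=5$. Every non-zero entry of $w_h$ divides $d$, so the numbers $t_h$ in \eqref{eq:peel} lie in $\frac1{dn}\mathbb Z$. Hence so do the coordinates of $q$, and so do $\alpha$ and $\beta$. All corners of the chain through $a$ therefore lie in $L(m,dn)$, and so in $L(m,Mn)$ for every multiple $M$ of $d$. Observation~\ref{obs:restrict} gives both assertions about the posets.

Finally, let $m\le4$ and consider a swipe of direction $u_k$. On it, $q$ is supported within a fixed triple containing $k-1$ and $k$. For $i$ in this triple we have $q_i=a_i-a_{i'}$, where $i'$ is the index deleted from the support containing $i$. This integer linear form takes the value $-1$, $1$ or $0$ on $u_k$, according as $i$ is $k-1$, $k$ or the third index. The swipe starts on $q_k=0$ and ends on $q_{k-1}=0$, except that the middle corner of a hook lies on $q_0-q_2=0$ or $q_{m-2}-q_m=0$. In each case the form takes the value $\pm1$ on $u_k$, which gives the strong hyperplane condition.
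\end{proof}

\subsection{Decomposing the polytope $L(m)$ for every $m$}

The quantity conserved above is $\beta(q)=\min_k\sum_{i\ne k-1,k}q_i$. We now weight its terms, so that it becomes the rank at which a chain starts. For $1\le k\le m$, put
$$r_k(a)=\sum_{i<k-1}(m-i)\,a_i+\sum_{i>k}i\,a_i,\qquad r=\min_k r_k,$$
and call $k$ \emph{active} at $a$ if $r_k(a)=r(a)$. Directly from the definition,
\begin{equation}\label{eq:rates}
\begin{array}{c|ccccc}
 & j<k-1 & j=k-1 & j=k & j=k+1 & j>k+1\\ \hline
r_j(u_k) & 1 & k & 0 & -(m-k+1) & -1
\end{array}
\end{equation}
and, on the hyperplane $|a|=1$,
\begin{gather}
r_{k+1}-r_k=(m-k+1)\,a_{k-1}-(k+1)\,a_{k+1},\label{eq:diff}\\
r_1=\rk(a)-a_1,\qquad r_m=m-\rk(a)-a_{m-1}.\label{eq:ends}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We first work on the whole hyperplane $|a|=1$. To \emph{ascend} from a point, move in the direction $u_k$, where $k$ is the largest active index, until another index becomes active, and repeat. To \emph{descend}, do the same with $-u_k$, where $k$ is the smallest active index. By \eqref{eq:rates}, $k$ is the only active index inside such a segment, the largest one at its lower end, and the smallest one at its upper end. So each rule retraces the other, and the hyperplane is partitioned into paths. Along a path $r$ is constant and $k$ increases at each turn. Every path begins with a ray of direction $u_1$ and ends with a ray of direction $u_m$.

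Ascend from a point of $L(m)$. On a segment with $k<m$, only $a_{k-1}$ decreases, and it stays non-negative by \eqref{eq:diff} because $r_{k+1}\ge r_k$. So the path stays in $L(m)$ until its last ray, and leaves for good at $a_{m-1}=0$. By \eqref{eq:ends}, the rank there is $m-r$. Similarly, when we descend with $k>1$, only $a_k$ decreases, and $r_{k-1}\ge r_k$ gives $ka_k\ge(m-k+2)a_{k-2}\ge0$. So the path leaves on its first ray, at $a_1=0$, where the rank is $r$. Hence the paths partition $L(m)$ into symmetric closed chains.

These chains start at the points $s$ of the polytope $\{s\in L(m): s_1=0,\ r_1(s)=r(s)\}$. Their corners are $p_0=s$ and $p_k=p_{k-1}+\ell_k(p_{k-1})u_k$, where
$$\ell_k(a)=\max\Bigl(0,\ \min_{j>k}\frac{r_j(a)-r_k(a)}{|r_j(u_k)|}\Bigr)\quad(k<m),\qquad \ell_m(a)=a_{m-1};$$
a skipped direction gets length $0$. The maps $p_k$ are continuous and piecewise affine, so we can triangulate the polytope in such a way that all of them are affine on each simplex. Proposition~\ref{prop:snake}, applied to the relative interior of each face of the triangulation, partitions $L(m)$ into finitely many symmetric real snakes.

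Finally, start from a point of $L(m,n)$. By \eqref{eq:rates}, ascending along $u_k$ to the next corner multiplies the common denominator by a divisor of $m-k+1$, and descending along $u_k$ multiplies it by a divisor of $k$. In either direction each $k$ occurs at most once. So all corners lie in $L(m,m!\,n)$, and Observation~\ref{obs:restrict} applies.
\end{proof}

\section{Proof of Proposition~\ref{prop:snake}}

\begin{proof}
As the chains are disjoint, each $p_i$ is injective on $\Delta$, and hence on its affine span. So $T_i=p_i(\Delta)$ is a partial simplex, and $p_{i-1}(s)\mapsto p_i(s)$ is a bijection. Write $p_i-p_{i-1}=\ell_iu_{k_i}$. The swipe $S_i$ is an affine image of $\{(s,y):s\in\Delta,\ 0\le y\le\ell_i(s)\}$, so it is convex.

A point of $S_i\cap S_j$ with $i<j$ lies on the $i$th and $j$th segments of a single chain. Since the rank increases strictly along a chain, the point equals $p_i(s)=\dots=p_{j-1}(s)$, which gives \eqref{eq:snake}. For the same reason, the points deleted from $S_i$ in forming a fake snake are exactly the endpoints of chains which lie in $S_i$. Survival thus does not depend on the swipe, and what survives is the union of the open chains. The identity $\rk(p_0)+\rk(p_N)=m$ extends to $\overline\Delta$ by continuity, so both snakes are symmetric.
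\end{proof}

\section{Concluding Remarks}

It is asked in \cite[Section 7]{DST} whether products such as $L(3)\times L(3)$ can be partitioned into symmetric chains, the obstacle being the open chains in the known decompositions. Theorem~\ref{thm:all} removes this obstacle. A product of two closed chains is a copy of a rectangle $[0,\lambda]\times[0,\mu]$, say with $\lambda\ge\mu$. As in \cite{BTK}, it is partitioned by the symmetric closed chains $(0,s)\to(\lambda-s,s)\to(\lambda-s,\mu)$ for $0\le s\le\mu$. By induction, every product $L(m_1)\times\dots\times L(m_k)$ has a partition into symmetric closed chains.

Theorem~\ref{thm:all} does not settle Stanley's conjecture, and it does not replace Section 4.1. Already for $m=3$, its chain starting at $\frac12(v_0+v_2)\in L(3,2)$ turns at $(\frac13,\frac16,\frac12,0)$, which is not in $L(3,2)$. It would be worth knowing how far other conserved quantities can lower the factor $m!$.

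\end{document}
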